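\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,url}
\allowdisplaybreaks[4]
\renewcommand{\d}{\partial}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\wg}{\wedge}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Ev}{Ev}
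\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Evolution equations with spectral curves of genus two]
{On integrable scalar evolution equations\\ with spectral curves of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a family of scalar evolution equations $u_t=P^{3/4}u_{xxx}^{-1/2}$, where $P$ is a polynomial in $x,u,u_x,u_{xx}$ determined by a quadratic form in five variables. Each of them has local symmetries and conservation laws of arbitrarily high order and an $\sll$-valued zero-curvature representation. For a generic form the spectral parameter runs over a curve of genus two, and all such curves occur. We prove that the spectral curve is an invariant of B\"acklund transformations, including those that change the independent variables. This gives a three-parameter family of pairwise inequivalent integrable third-order equations, none of which is related to a linear equation, to the KdV equation, or to the Krichever--Novikov equation. For equations that may depend on $x$, this disproves the conjecture that there are no other integrable third-order equations. We also show that two is the largest possible genus for $\sll$-valued representations of scalar evolution equations of any order.
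\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
A zero-curvature representation with a parameter that cannot be removed is the most common evidence of integrability. In~\cite{IKK} such parameters are treated as deformations of a flat representation and are detected by cohomology classes. This information is infinitesimal. Globally, the parameter in the standard examples runs over an algebraic curve, and one would like to know which curves occur and what the curve says about the equation.

Consider scalar evolution equations
\begin{equation}\label{eq:ev}
u_t=F(x,t,u,u_1,\dots,u_n),\qquad u_k=\frac{\d^ku}{\d x^k},\quad
F_n=\frac{\d F}{\d u_n}\ne0,\quad n\ge2.
\end{equation}
The curve is rational for the KdV equation $u_t=u_3+6uu_1$. It is generically elliptic for the Krichever--Novikov equation~\cite{KN}
\begin{equation}\label{eq:KN}
u_t=u_3-\frac32\,\frac{u_2^2-Q(u)}{u_1},\qquad\deg Q\le4.
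\end{equation}
Curves of higher genus are known for systems with several unknown functions \cite{BF,GS,Kr,KN}, but, to our knowledge, not for equations~\eqref{eq:ev}.

The classification of integrable equations~\eqref{eq:ev} with $n=3$ is unfinished; see \cite{HH,HSS,MS}. Here integrability means the existence of infinitely many higher symmetries. The results obtained so far led to the conjecture that differential substitutions relate every such equation to the KdV equation or to~\eqref{eq:KN} \cite[Section~2.1.2]{HS}, linearizable equations being an obvious third possibility. We show that there is a fourth one.

Endow $\BC^5$ with the scalar product for which $\ip YY=Y_2^2-2Y_1Y_3+2Y_0Y_4$, and set
\begin{equation}\label{eq:Y}
Y=\bigl(1,\ u_2,\ xu_2-u_1,\ \tfrac12x^2u_2-xu_1+u,\ uu_2-\tfrac12u_1^2\bigr).
\end{equation}
With a nonscalar self-adjoint operator $R$ on $\BC^5$ we associate the equation $\CE_R$,
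\begin{equation}\label{eq:main}
u_t=\frac{P^{3/4}}{\sqrt{u_{xxx}}},\qquad P=\ip Y{RY},
\end{equation}
and the smooth projective model $X_R$ of the curve
\[
\mu^2=\det(R-\la).
\]
If the eigenvalues of $R$ are distinct, then $X_R$ has genus two, and every curve of genus two arises in this way. For instance, $P=Y_0^2+2Y_1Y_4+2Y_2Y_3$ gives $\mu^2=1-\la^5$.

We prove that $\CE_R$ has an $\sll$-valued zero-curvature representation whose spectral curve is $X_R$ (Theorem~\ref{thm:zcr}), and that it has local symmetries and conservation laws of arbitrarily high order (Theorem~\ref{thm:sym}). We then prove that the spectral curve of an equation~\eqref{eq:ev} is preserved by B\"acklund transformations (Theorem~\ref{thm:BT}). Our main result follows (Corollary~\ref{cor:main}): \emph{if $R$ has distinct eigenvalues, then no B\"acklund transformation, and in particular no chain of differential substitutions, connects the integrable equation $\CE_R$ with a linear equation, with the KdV equation, or with the Krichever--Novikov equation.} Moreover, the sequence of genera $0$, $1$, $2$ cannot be continued. For $\sll$-valued representations of equations~\eqref{eq:ev} of any order, the genus of the spectral curve is at most two (Theorem~\ref{thm:genus}).

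Our equations of genus two contain $x$ explicitly. Such dependence is produced by contact transformations and is admitted, for example, in~\cite{IM,MS}. In~\cite{HS}, however, the conjecture is stated in a discussion of right-hand sides without $x$. We do not decide it for that narrower class.

Equation~\eqref{eq:main} describes a motion of null curves. When $P$ is the square of a linear form in $Y$, the ambient space has constant curvature, and such motions are known to be related to the KdV equation~\cite{MN,MP}. In particular, for $P=1$ the function $u_3$ satisfies the Harry Dym equation. In general the curves lie on an intersection of two quadrics, which is a moduli space of rank two bundles on $X_R$~\cite{New}. This fact, together with the picture developed in~\cite{BF,KN}, suggested the construction, although the proofs use neither. The way in which $R-\la$ enters the representation resembles~\cite{GS}. Curves of genus two also appear in the coefficients of the equations of~\cite{BO}, but those equations reduce to~\eqref{eq:KN}.

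The idea of recovering the curve from a Lie algebra, and so obstructing B\"acklund transformations, is due to Igonin and Manno~\cite{Ig,IM}. By computing fundamental Lie algebras, they separated Krichever--Novikov equations with nonisomorphic curves from one another and from the KdV equation. We replace such computations by a general statement, Lemma~\ref{lem:rank}.

The plan of the paper is the following. Section~\ref{sec:basic} introduces coverings, the characteristic element, and the spectral curve. In Section~\ref{sec:eq} we construct the zero-curvature representation of $\CE_R$. In Section~\ref{sec:str} we study the poles of an arbitrary representation and bound the genus. Section~\ref{sec:sym} applies this to symmetries and conservation laws of $\CE_R$. B\"acklund transformations are treated in Section~\ref{sec:BT}.

\section{Basic notions}\label{sec:basic}
All manifolds and maps are complex analytic, and all considerations on jet spaces are local. For coverings we refer to~\cite{IKK,KV}.

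\subsection{Notation and conventions}
\begin{itemize}
\item $X$ is a connected smooth projective complex curve. For an algebraically closed field $K\supset\BC$, we denote by $X_K$ the same curve over $K$ and by $K(X)$ its function field. Derivations of $K$ over $\BC$ are extended to $K(X)$ by zero on $\BC(X)$. They preserve the local ring $\CO_p$ of every point $p\in X_K$.
\item $\se,\sh,\sff$ is the standard basis of $\sll$, and $(a,b)$ is the Killing form. Computing the trace of $\ad a\circ\ad b$ by means of the invariant $3$-form, one gets the following identity in $\sll$:
\begin{equation}\label{eq:trace}
(a,b)[c,d]=[[a,[b,c]],d]+[c,[a,[b,d]]]+[b,[a,[c,d]]].
\end{equation}
\item If $D$ is a derivation of $K$, then $K[D]\subset\Psi=K((D^{-1}))$ are the rings of differential and pseudodifferential operators. The formal adjoint of $T$ is $T^\dagger$, and $\res$ is the coefficient of $D^{-1}$.
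\item Let $E$ be a left $K[D]$-module, with $D$ acting as $\nabla$. An element of $E$ is \emph{torsion} if it generates a submodule of finite dimension over $K$. The space $E((D^{-1}))$ of series $\sum_{k\le m}a_kD^k$, $a_k\in E$, is a right $\Psi$-module. It is also a left $K[D]$-module, with $D\circ aD^k=(\nabla a)D^k+aD^{k+1}$.
\end{itemize}

\subsection{Coverings and zero-curvature representations}
Let $\CE$ be the infinite prolongation of~\eqref{eq:ev}, with coordinates $x,t,u_k$ and total derivatives $D=D_x$ and $D_t$. A \emph{covering} $\tilde\CE\to\CE$ is obtained by adding finitely many coordinates $w^1,\dots,w^r$, $r\ge0$, and extending $D$, $D_t$ to commuting vector fields. These fields span the Cartan distribution of $\tilde\CE$.

A \emph{B\"acklund transformation} between two equations is a manifold with a distribution that covers open parts of both. The two coverings need not have the same independent variables. This notion includes contact transformations, differential substitutions, introduction of potentials, reciprocal transformations, and their inverses and compositions.

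The \emph{field of a covering} is the algebraic closure $K$ of the field of germs, at some point, of meromorphic functions of finitely many coordinates.

A \emph{zero-curvature representation} (ZCR) over $K$ with parameter on $X$ is a three-dimensional simple Lie algebra $E$ over $K(X)$ with commuting derivations $\nabla$, $\nabla_t$ lying over $D$, $D_t$. By Tsen's theorem $E\cong\sll(K(X))$, so that
\[
\nabla=D+\ad A,\qquad\nabla_t=D_t+\ad B,\qquad D_tA=DB+[A,B].
\]
A change of this isomorphism is a gauge transformation. Since $fD+gD_t$ lifts to $f\nabla+g\nabla_t$, the notion of a ZCR depends on the Cartan distribution only. We regard $E$ as a $K[D]$-module.

\subsection{Linearization and the characteristic element}\label{subs:lin}
Fix a covering and a ZCR over its field. A \emph{derivation series} is a map $\Delta(a)=\sum_{k\in\mathbb Z}\Delta_k(a)D^k$, defined both on functions and on $E$, with the following properties. Each $\Delta_k$ is a vector field together with a lift to $E$ obeying the Leibniz rule. For each $a$ one has $\Delta_k(a)=0$ when $k\gg0$. Finally, $\Delta(\nabla a)=D\circ\Delta(a)$, that is, $[\Delta_k,\nabla]=\Delta_{k-1}$, where $\nabla$ means $D$ on functions.

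\begin{lemma}\label{lem:lin}
There is a derivation series $\ell$ with $\ell(u)=1$. Every derivation series has the form $\Delta(a)=\ell(a)\circ\Delta(u)$.
\end{lemma}
\begin{proof}
We look for the coefficients of $\ell$ in the form $\nabla_k=\d_k+\ad\Ga_k$, where $\d_kx=\d_kt=0$ and $\d_ku_j=\delta_{jk}$. The required relations are
\begin{equation}\label{eq:rec}
\d_{k-1}w^i=\d_k(Dw^i)-D(\d_kw^i),\qquad\Ga_{k-1}=\d_kA-\nabla\Ga_k.
\end{equation}
They are solved by descending recursion, starting from zero for $k\gg0$.

It remains to show that $\Delta(u)=0$ implies $\Delta=0$. Since $Dx$ and $Dt$ are constant, $\Delta$ vanishes on $x$ and $t$, and it vanishes on all $u_j$. Hence each $D\circ\Delta(w^i)$ is a linear combination of the $\Delta(w^j)$. Comparing orders gives $\Delta(w^i)=0$. The same argument applies to a basis of $E$.
\end{proof}

Applying the lemma to the series with coefficients $[\nabla_k,\nabla_t]$, we obtain the last of the identities
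\begin{equation}\label{eq:ell}
\begin{gathered}
\ell(fa)=f\ell(a)+a\ell(f),\qquad\ell(\nabla a)=D\circ\ell(a),\\
\ell(\nabla_ta)=\nabla_t(\ell(a))+\ell(a)\circ\ell(F).
\end{gathered}
\end{equation}
Here $f\in K$, and $\nabla_t$ acts on a series coefficientwise. For $Q\in\Psi$ put $\nabla_Qa=\res(\ell(a)\circ Q)$. By~\eqref{eq:ell},
\begin{equation}\label{eq:Q}
\nabla_{Q\circ f}=f\nabla_Q,\qquad[\nabla_Q,\nabla]=\nabla_{QD},\qquad
[\nabla_Q,\nabla_t]=\nabla_{\ell(F)Q-D_t(Q)}.
\end{equation}

Consider the operators $Q$ such that $\nabla_Q$ vanishes on functions. Vanishing on all $u_j$ means that $Q\in K[D]$, and vanishing on the $w^i$ imposes $r$ linear conditions. By~\eqref{eq:Q}, these operators form a nonzero right ideal $Q_0K[D]$, with $Q_0$ monic, and
\[
\ell(F)Q_0-D_t(Q_0)=Q_0H,\qquad H=F_nD^n+\dots\in K[D].
\]
The derivation $\nabla_{Q_0}$ is inner, say $\nabla_{Q_0}=\ad C$. Then~\eqref{eq:Q} gives $\nabla_{Q_0T}=\ad(T^\dagger C)$ for $T\in K[D]$, and
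\begin{equation}\label{eq:C}
\res(\ell(a)\circ Q_0)=[C,a],\qquad\nabla_tC=-H^\dagger C.
\end{equation}
We call $C$ the \emph{characteristic element} and set $W=K[D]\,C$.

For the equation itself ($r=0$) we have $\d_k=\d/\d u_k$ if $k\ge0$ and $\d_k=0$ if $k<0$. Thus $Q_0=1$, $H=\ell(F)$, and
\[
C=\Ga_{-1}=\sum_{k\ge0}(-\nabla)^k\frac{\d A}{\d u_k},\qquad\Ga_{-1-j}=(-\nabla)^jC\quad(j\ge0).
\]
This is the element introduced by Marvan~\cite{Mar} and Sakovich~\cite{Sak}. When such a ZCR is pulled back to a covering, the $\Ga_k$ do not change, so $C$ is replaced by $Q_0^\dagger C$.

\subsection{The spectral curve}\label{subs:curve}
Consider a ZCR of the equation $\CE$ itself.

\begin{lemma}\label{lem:sub}
If a $K(X)$-subspace $E'\subset E$ is stable under $\nabla$, then $[W,E']\subset E'$. In particular, the $K(X)$-span of $W$ is a subalgebra.
\end{lemma}
\begin{proof}
For $k\gg0$ the operator $\nabla_k$ kills a basis of $E'$. Since $\nabla_{k-1}=[\nabla_k,\nabla]$, all $\nabla_k$ preserve $E'$. Those with $k<0$ span $\ad W$.
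\end{proof}

We call the ZCR \emph{nondegenerate} if $C$ is not torsion, and \emph{irreducible} if $W$ spans $E$ over $K(X)$. By Lemma~\ref{lem:sub}, irreducibility excludes only representations with $C=0$ and representations that preserve a nonzero solvable subalgebra. By the same lemma, an irreducible ZCR has no proper nonzero $\nabla$-stable subspaces.

Let $L\subset K(X)$ be the field generated over $K$ by the gauge invariants $(a,b)$ and $(a,[b,c])$, where $a,b,c\in W$. An irreducible ZCR is \emph{primitive} if $L=K(X)$, and in this case $X$ is its \emph{spectral curve}.

\begin{proposition}\label{prop:desc}
An irreducible ZCR is gauge equivalent either to one that does not contain the parameter, or to the pullback of a primitive ZCR under a morphism $X\to X_0$.
\end{proposition}
\begin{proof}
The field $L$ is stable under $D$ and $D_t$, and $LW$ is an $L$-form of the Lie algebra $E$ stable under $\nabla$ and $\nabla_t$. If $L=K$, we are in the first case. Otherwise $K(X)$ is finite over $L$. The minimal polynomial over $L$ of an element of $\BC(X)$ has coefficients killed by $D$ and $D_t$, so they lie in $L_0=L\cap\BC(X)$. Hence $L_0=\BC(X_0)$ for a curve $X_0$. Taking a primitive element, we get $[\BC(X):L_0]=[K(X):L]$, and so $L=K(X_0)$.
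\end{proof}

\section{The equation $\CE_R$}\label{sec:eq}
In this section $F=P^{3/4}u_3^{-1/2}$.

\subsection{A motion of null curves}
For the vector~\eqref{eq:Y} one has $\ip YY=0$ and
\[
DY=u_3Z,\qquad Z=(0,1,x,\tfrac12x^2,u),\qquad\ip ZZ=0,\quad\ip{DZ}{DZ}=1.
\]
The values of $Y$ fill an open part of the projective quadric, so $P\ne0$. Put
\[
y=P^{-1/2}Y,\qquad\rho=u_3^{1/2}P^{-1/4},\qquad\d=\rho^{-1}D.
\]
We denote the action of $\d$ by a prime and write $y_j=\d^jy$. Then
\begin{equation}\label{eq:norm}
\ip yy=\ip{y_1}{y_1}=0,\qquad\ip{y_2}{y_2}=1,\qquad\ip y{Ry}=1.
\end{equation}
Set
\[
\kappa=\ip{y_3}{y_3},\qquad\si=\ip{y_1}{Ry_1},\qquad\alpha=\tfrac34(\kappa-\si).
\]
Differentiating~\eqref{eq:norm}, we find that $g_{ij}=\ip{y_i}{y_j}$ vanishes when $i+j\le3$ or $i+j=5$, and that
\begin{gather*}
g_{04}=g_{22}=1,\qquad g_{13}=-1,\qquad g_{15}=\kappa,\qquad g_{25}=-\tfrac32\kappa',\\
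\ip{y_1}{Ry}=0,\qquad\ip{y_2}{Ry}=-\si,\qquad\ip{y_3}{Ry}=-\tfrac32\si'.
\end{gather*}
Thus $y,y_1,\dots,y_4$ is a basis, its first four vectors span the orthogonal complement of $y$, and
\begin{equation}\label{eq:y5}
y_5\equiv-\kappa y_3-\tfrac32\kappa'y_2\mod y,\,y_1.
\end{equation}

Let $\Ev_\vf=\sum_kD^k(\vf)\,\d/\d u_k$ be an evolutionary vector field, and put $G=\vf/F$. We have
\[
\Ev_\vf Y=D^2(\vf)Z-D(\vf)DZ+\vf D^2Z,
\]
so $v=\Ev_\vf y$ satisfies $\ip v{y_1}=-\vf u_3/(\rho P)=-G$. By~\eqref{eq:norm}, it also satisfies $\ip vy=\ip{v'}{y_1}=\ip v{Ry}=0$. These four conditions give
\begin{equation}\label{eq:var}
\Ev_\vf y\equiv Gy_3-G'y_2+\bigl(\tfrac32\si'G-\si G'\bigr)y\mod y_1.
\end{equation}

\begin{lemma}\label{lem:flow}
There is a vector field $\CT\in D_t+K\d$ that commutes with $\d$ and satisfies
\begin{equation}\label{eq:flow}
\CT y=y_3+\alpha y_1+\tfrac32\si'y.
\end{equation}
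\end{lemma}
\begin{proof}
Formula~\eqref{eq:var} with $\vf=F$ gives a field $\CT$ satisfying~\eqref{eq:flow}. Write $[\CT,\d]=\varepsilon\d$. Then $\CT y_2=(\CT y)''+2\varepsilon y_2+\varepsilon'y_1$, and
\[
0=\ip{\CT y_2}{y_2}=g_{25}+2\alpha'+\tfrac32\si'+2\varepsilon=2\varepsilon.\qedhere
\]
\end{proof}

\subsection{The zero-curvature representation}\label{subs:zcr}
\begin{theorem}\label{thm:zcr}
The equation $\CE_R$ has a primitive ZCR with spectral curve $X_R$.
\end{theorem}
\begin{proof}
On $K(X_R)^5$ consider the form $q(a,b)=\ip a{(R-\la)b}$. By~\eqref{eq:norm}, $q(y,y)=1$ for all $\la$. Let $V$ be the $q$-orthogonal complement of $y$. We identify $\bigwedge^2V$ with $\mathfrak{so}(V)$ by $(a\wg b)c=q(b,c)a-q(a,c)b$. Every derivation $\delta$ of $K$ acts on $V$ by the Levi-Civita connection of the unit sphere, $\nabla^\circ_\delta v=\delta v+q(v,\delta y)y$, and
\begin{equation}\label{eq:curv}
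[\nabla^\circ_\delta,\nabla^\circ_\eta]-\nabla^\circ_{[\delta,\eta]}=\delta y\wg\eta y.
\end{equation}

Put $\nabla_\d=\nabla^\circ_\d$, $v_1=y_1$, $v_{j+1}=\nabla_\d v_j$, and $v_{ij}=v_i\wg v_j$. Then
\begin{equation}\label{eq:v}
v_2=y_2+\si y,\qquad v_3=y_3+\si y_1+\tfrac32\si'y,\qquad\CT y=v_3+(\alpha-\si)v_1.
\end{equation}
The element $\Phi=v_{12}$ satisfies
\begin{equation}\label{eq:Phi}
\nabla_\d\Phi=v_{13},\qquad\nabla_\d^2\Phi=v_{23}+v_{14},\qquad\nabla_\d^3\Phi=2v_{24}+v_{15}.
\end{equation}
By~\eqref{eq:curv} and Lemma~\ref{lem:flow}, $[\nabla_\d,\nabla^\circ_\CT]=v_{13}=\nabla_\d\Phi$. Hence the operator
\[
\nabla_\CT=\nabla^\circ_\CT-\Phi
\]
commutes with $\nabla_\d$.

The discriminant of $q$ on $V$ is a constant multiple of $\det(R-\la)=\mu^2$. Therefore $\mathfrak{so}(V)=E\oplus E^-$ is the sum of the three-dimensional ideals of self-dual and anti-self-dual bivectors. Derivations preserve these ideals, so $E$ is a ZCR. Let $a^+$ denote the $E$-component of a bivector $a$. Extending $q$ to bivectors, we have
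\begin{equation}\label{eq:kill}
(a^+,b^+)=c_1\,q(a,b)+c_2\,\mu\det(y\wg a\wg b)
\end{equation}
with nonzero constants $c_1$, $c_2$.

Next we compute $C$. Write $\nabla_k=\nabla^\circ_{\d_k}+\ad\Ga^\circ_k$. By~\eqref{eq:curv}, recursion~\eqref{eq:rec} becomes $\Ga^\circ_{k-1}=\d_ky\wg Dy-\nabla\Ga^\circ_k$. So $\Ga^\circ_{-1}$ is the coefficient of $\vf$ obtained by integrating $\Ev_\vf y\wg Dy$ by parts. By~\eqref{eq:var},
\[
\Ev_\vf y\wg Dy=\rho(G'v_{12}-Gv_{13})=\nabla(G\Phi)-2\rho Gv_{13}.
\]
Hence
\begin{equation}\label{eq:CR}
C=-2\rho F^{-1}\,\nabla_\d\Phi^+,
\end{equation}
and $W$ contains $a^+$ and $b^+$, where $a=v_{13}$ and $b=v_{23}+v_{14}$.

The vectors $v_1,v_2,v_3$ do not depend on $\la$, and $v_4=v_3'-q(v_3',y)y$. Hence the polynomials $q_{ij}=q(v_i,v_j)$, $i,j\le4$, have degree at most one in $\la$, except for $q_{44}$, whose degree is at most two. Moreover, $q_{11}=\si$ and $q_{13}\in\la+K$. It follows that $q(a,a)=q_{11}q_{33}-q_{13}^2$ has degree exactly two, while $q(b,b)$ has degree at most two. Further, $a\wg a=0$ and
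\[
\det(y\wg b\wg b)=2\det(y\wg y_1\wg\dots\wg y_4)\in K\setminus\{0\}.
\]

The curve $X_R$ has a single point $\infty$ over $\la=\infty$, where $\la$ and $\mu$ have poles of orders $2$ and $5$. By~\eqref{eq:kill}, the functions $(a^+,a^+)$ and $(b^+,b^+)$ have poles of orders exactly $4$ and $5$ at $\infty$, and no other poles. Since these orders are coprime, $L=K(X_R)$.

Finally, $(a^+,b^+)=\frac12(a^+,a^+)'$ has a pole of order at most $4$. So the Gram determinant of $a^+,b^+$ has a pole of order $9$, and these elements span a nondegenerate plane. Such a plane lies in no proper subalgebra. By Lemma~\ref{lem:sub}, the ZCR is irreducible.
\end{proof}

\section{The genus of a spectral curve}\label{sec:str}

\begin{theorem}\label{thm:genus}
If an equation~\eqref{eq:ev} has a primitive ZCR with spectral curve $X$, then the genus of $X$ is at most two.
\end{theorem}

By Theorem~\ref{thm:zcr}, the bound is attained. The proof needs some preparation, which will be used again in Sections~\ref{sec:sym} and~\ref{sec:BT}.

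\subsection{A Lie algebra of rank one}
\begin{lemma}\label{lem:rank}
Let $K$ be the field of a covering of~\eqref{eq:ev}. Let $E$ be any Lie algebra over $K$ with commuting derivations $\nabla$, $\nabla_t$ over $D$, $D_t$, an additive map $\ell\colon E\to E((D^{-1}))$, and an element $C$ satisfying~\eqref{eq:ell} and~\eqref{eq:C}. Put $W=K[D]\,C$ and
\[
\fM=\{\,a\in E\mid Ta\in W\text{ for some nonzero }T\in K[D]\,\}.
\]
Then $\fM$ is a Lie subalgebra, and $\ell(\fM)\subset\fM((D^{-1}))$.
\end{lemma}
\begin{proof}
The set $\fM$ is a submodule, and $E/\fM$ has no torsion. By~\eqref{eq:C}, $\nabla_tW\subset W$. The identity $T\nabla_ta=\nabla_t(Ta)-D_t(T)a$ then shows that $\nabla_t\fM\subset\fM$.

Apply $\ell$ to $\nabla_tC=-H^\dagger C$. Modulo $\fM((D^{-1}))$ we get
\[
\nabla_t(\ell(C))+\ell(C)\circ\ell(F)+H^\dagger\circ\ell(C)\equiv0.
\]
Suppose that $\ell(C)\equiv cD^m+\dotsb$ with $0\ne c\in E/\fM$. The coefficient of $D^{m+n}$ is $(1+(-1)^n)F_nc$, so $n$ is odd. Then the subleading term of $\ell(C)$ cancels from the coefficient of $D^{m+n-1}$, and $\nabla_t(\ell(C))$ does not contribute to it because $n\ge2$. We obtain $nF_n\nabla c\in Kc$, so $c$ is torsion. This contradiction proves that $\ell(C)\equiv0$.

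If $Ta=T_1C$ with $T\ne0$, then $T\circ\ell(a)\equiv T_1\circ\ell(C)\equiv0$, and therefore $\ell(a)\equiv0$. This proves the second assertion.

By~\eqref{eq:C}, it follows that $[C,\fM]\subset\fM$, and the Leibniz rule gives $[W,\fM]\subset\fM$. So the bracket induces a homomorphism of $K[D]$-modules $\fM/W\otimes_K\fM/W\to E/\fM$. Its source consists of torsion elements, so it is zero.
\end{proof}

\subsection{Poles of a representation}\label{subs:poles}
Consider an irreducible ZCR of~\eqref{eq:ev}. The coefficient of $\se$ in $A$ is nonzero, since otherwise $\sff$ would span a $\nabla$-stable line. A triangular gauge transformation therefore brings $A$ to the form
\begin{equation}\label{eq:nf}
A=\se+U\sff,\qquad U\in K(X).
\end{equation}
Fix any such gauge.

Let $p\in X_K$, and let $z$ be a local parameter at $p$. We call $p$ \emph{fixed} if $Dz\in z\CO_p$. In this case $\d_kz\in z\CO_p$ for all $k$, by descending induction.

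Suppose that $p$ is fixed and that $U=cz^{-m}+\dotsb$ with $0\ne c\in K$ and $m>0$. Filter $E$ by the degree
\[
\deg z=-2,\qquad\deg\se=m,\qquad\deg\sh=0,\qquad\deg\sff=-m.
\]
Let $\lt a$ be the leading term of $a$ in the graded algebra $\g=\bigoplus\g_j=\sll(K[z,z^{-1}])$. The derivations $D$ and $\d_k$ do not raise the degree. The element $A_0=\lt A=\se+cz^{-m}\sff$ has degree $m$, and $\g=\ker(\ad A_0)\oplus\n$. Here the kernel is spanned by the elements $z^iA_0$, and $\n$ is spanned by the elements $z^i\sh$ and $z^i(\se-cz^{-m}\sff)$. The operator $\ad A_0$ is bijective on $\n$. Consequently,
\begin{equation}\label{eq:grow}
\lt(\nabla^ja)=(\ad A_0)^j\lt a\ne0\quad\text{for all }j\ge0,\quad\text{if }[A_0,\lt a]\ne0.
\end{equation}

A \emph{lattice} at $p$ is a finitely generated $\CO_p$-submodule $\La$ that spans $E$. Then $\La_N=\La+\nabla\La+\dots+\nabla^N\La$ is a lattice too. All dimensions below are over $K$.

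\begin{lemma}\label{lem:growth}
If $p$ is a fixed pole of $U$ of order $m$, then some lattice satisfies $\dim\La_N/\La\ge mN-1$ for all $N$. If $p$ is not fixed, then some lattice satisfies $\dim\La_N/\La\ge2N$ for all $N$.
\end{lemma}
\begin{proof}
In the first case let $\La$ consist of the elements of degree $\le0$. By~\eqref{eq:grow}, every homogeneous element of $\n$ of degree $\le mN$ is the leading term of an element of $\La_N$. This gives the estimate.

In the second case take any lattice. If $\dim\La_{N+1}/\La_N\ge2$ for all $N$, we are done. Otherwise $z\nabla$ preserves some $\La'=\La_N$ and induces a $K$-linear operator $\theta$ on $\La'/z\La'$. The map
\[
\nabla\colon z^{-j}\La'/z^{1-j}\La'\to z^{-j-1}\La'/z^{-j}\La'
\]
is given by $\theta-j\,(Dz)(p)$. Since $(Dz)(p)\ne0$, it is bijective for $j\ge j_0$. So for $\La=z^{-j_0}\La'$ we have $\dim\La_N/\La=3N$.
\end{proof}

Let $\fF$ be the smallest Lie subalgebra of $E$ over $K$ that contains $C$ and is stable under $\nabla$ and all $\nabla_k$. By Lemma~\ref{lem:rank}, $W\subset\fF\subset\fM$.

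\begin{proposition}\label{prop:pole}
For a primitive ZCR there is a fixed point $p_0\in X_K$ with the following properties.
\begin{enumerate}
\item $U$ has a simple pole at $p_0$.
\item The functions $(a,b)$, $a,b\in\fF$, have no poles except $p_0$.
\item For $j\gg0$ one has $\deg\nabla^jC=j+\mathrm{const}$ and $\lt\nabla^jC\in\n$ at $p_0$. In particular, the ZCR is nondegenerate.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\CA$ be the $K$-algebra generated by the functions in~(2), and let $S$ be the set of their poles. By primitivity, the field of fractions of $\CA$ is $K(X)$, so $S$ is not empty. If $U$ is regular at $p$, then~\eqref{eq:rec} shows that $\fF\subset\sll(\CO_p)$. Hence every point of $S$ is a pole of $U$.

The ring $\CO(X_K\setminus S)$ is the integral closure of $\CA$. It is finitely generated over $K$, hence finite over $\CA$, so $\CA$ contains a nonzero ideal of this ring. By~\eqref{eq:trace}, $[\fF,\fF]$ is an $\CA$-module, and it spans $E$. Thus $\fF$ contains the module of sections of a rank three bundle on $X_K\setminus S$. Extend this bundle to $X_K$ by lattices $\La^p$, $p\in S$. If the lattices are large enough, the first cohomology vanishes, and the map $\fF\to\bigoplus_{p\in S}E/\La^p$ is onto.

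Choose a finite-dimensional subspace $\fF_0\subset\fF$ that maps onto $\bigoplus\La^p_1/\La^p$. By induction on $N$, the space $\sum_{j<N}K\nabla^j\fF_0$ maps onto $\bigoplus\La^p_N/\La^p$. Since $\fF_0\subset\fM$, the module generated by $\fF_0$ is finite-dimensional modulo the cyclic module $W$. Therefore
\[
\sum_{p\in S}\dim\La_N^p/\La^p\le\dim\sum_{j<N}K\nabla^j\fF_0\le N+\mathrm{const}.
\]
An estimate of this form passes to smaller lattices, so it holds for all lattices. By Lemma~\ref{lem:growth}, $S$ consists of one point $p_0$, which is a fixed simple pole of $U$. This proves~(1) and~(2).

The degree is unbounded on $W$. Otherwise $\CO_{p_0}W$ would be a $\nabla$-stable lattice, which contradicts~\eqref{eq:grow} for $a=z^i\sh$ with $i\gg0$. So there is a largest $k$ with $\deg\Ga_k\ge2$. Since $\deg\d_jA\le1$ for all $j$, recursion~\eqref{eq:rec} gives
\begin{equation}\label{eq:k}
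\deg\Ga_{k+1}=1,\qquad\deg\Ga_k=2,\qquad\lt\Ga_k=-[A_0,\lt\Ga_{k+1}].
\end{equation}
It then gives $\lt\Ga_{k-j}=(-\ad A_0)^j\lt\Ga_k$ for all $j\ge0$. This proves~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:genus}}]
Define $\Om_{ij}\in E$ by $[\nabla_i,\nabla_j]=\ad\Om_{ij}$. For $j<0$ we have $\Om_{ij}=\nabla_i\Ga_j\in\fF$. For fixed $j$ and $i\gg0$ we have $\Om_{ij}=0$. The Jacobi identity gives
\[
\Om_{i-1,j}=-\nabla\Om_{ij}-\Om_{i,j-1}.
\]
By induction, ascending in $j$ and descending in $i$, all $\Om_{ij}$ belong to $\fF$.

At the point $p_0$ we have
\[
\g_{2i}=Kz^{-i}\sh,\qquad\g_{2i+1}=Kz^{-i}\se\oplus Kz^{-i-1}\sff.
\]
By~\eqref{eq:k}, the elements $A_0$ and $\lt\Ga_{k+1}$ span $\g_1$. Since $\nabla$ and $\nabla_{k+1}$ preserve $\fF$, the span of the leading terms of $\fF$ is stable under $\ad\g_1$. This span contains the nonzero element
\[
\lt\Om_{k+1,k}=[\lt\Ga_{k+1},\lt\Ga_k]\in\g_3,
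\]
and therefore it contains $\g_j$ for every $j\ge4$. Hence the elements of $\fF$ of degree $\le2N$ form a space $\fF_{2N}$ with
\[
\dim\fF_{2N}\ge3N-4,\qquad N\ge2.
\]

On the other hand, by Proposition~\ref{prop:pole}\,(2), the Killing form is regular on the sheaf generated by $\fF$ over $X_K\setminus\{p_0\}$. This sheaf is therefore a vector bundle of rank three. Extend it to a bundle $\CV$ on $X_K$ by the lattice $\sll(\CO_{p_0})$. The Killing form embeds $\CV$ into $\CV^*$, so $\deg\CV\le0$.

The elements of degree $\le0$ form a sublattice of codimension one in $\sll(\CO_{p_0})$. So $\fF_{2N}$ consists of sections of a subsheaf of colength one in $\CV(Np_0)$. If $g$ is the genus of $X$, then for $N\gg0$ the Riemann--Roch theorem gives
\[
\dim\fF_{2N}\le3N-1+3(1-g).
\]
Comparing the two estimates, we obtain $g\le2$.
\end{proof}

\section{Symmetries and conservation laws of $\CE_R$}\label{sec:sym}

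\begin{theorem}\label{thm:sym}
The equation $\CE_R$ has local symmetries of arbitrarily high order, and local conserved densities whose variational derivatives have arbitrarily high order. They are algebraic functions of $x,u,u_1,\dots$ and do not depend on $t$.
\end{theorem}

We keep the notation of Section~\ref{sec:eq}.

\begin{lemma}\label{lem:Phi}
Let $\mathcal L=\CT+\frac12\d^3+\alpha\d$ act on bivectors through $\nabla_\CT$ and $\nabla_\d$. Then $\mathcal L\Phi=0$ and $\mathcal L=F^{-1}\circ(D_t-\ell(F))\circ F$.
\end{lemma}
\begin{proof}
We have $\nabla^\circ_\CT v_1=\nabla_\d(\CT y)$ and $\Phi v_1=\frac12\si'v_1-\si v_2$. So~\eqref{eq:v} gives
\[
\nabla_\CT v_1=v_4+\alpha v_2+(\alpha'-\tfrac32\si')v_1.
\]
Since $\nabla_\CT v_2=\nabla_\d\nabla_\CT v_1$, it follows that
\[
\nabla_\CT\Phi=-v_{24}+v_{15}+\alpha v_{13}+3(\alpha-\si)'v_{12}.
\]
By~\eqref{eq:Phi}, this means that
\[
\mathcal L\Phi=\tfrac32v_{15}+2\alpha v_{13}+3(\alpha-\si)'v_{12}.
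\]
Differentiating~\eqref{eq:v} and using~\eqref{eq:y5}, we find
\[
v_5\equiv y_5+\si y_3+\tfrac72\si'y_2\equiv-\tfrac43\alpha v_3-2(\alpha-\si)'v_2\mod y,\,y_1.
\]
The first and last expressions lie in $V$, so they agree modulo $v_1$. Hence $\mathcal L\Phi=0$.

Write $F^{-1}\circ(D_t-\ell(F))\circ F=\CT+J$ with $J\in K[\d]$. Take formal adjoints with respect to the form $\rho\,dx\wg dt$, and denote them by $\ddagger$. The fields $\d$ and $\CT$ commute, and this form takes the value $1$ on them, so they are skew-adjoint.

By~\eqref{eq:C} and~\eqref{eq:CR}, the operator $-\CT+J^\ddagger$ kills $\nabla_\d\Phi^+$. By the first part of the proof, so does $\CT+\frac12\d^3+\d\circ\alpha$. But $\nabla_\d\Phi^+$ is not torsion, by Proposition~\ref{prop:pole}\,(3). Hence the sum of these two operators is zero, and $J=\frac12\d^3+\alpha\d$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:sym}}]
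The ZCR of Theorem~\ref{thm:zcr} is defined over the field $K_0$ of algebraic functions of $x,u,u_1,\dots$, and we choose the gauge~\eqref{eq:nf} over $K_0$. The function $(C,C)$ has a pole at $\infty$, so $p_0=\infty$. Let $z\in\BC(X_R)$ be a local parameter there, so that $U=cz^{-1}+\dotsb$.

We use the standard formal diagonalization, cf.~\cite{DS}. The equation $D\psi+\psi^2=U$ has two solutions $\pm c^{1/2}z^{-1/2}+\dotsb$ in $K_0((z^{1/2}))$. They give a gauge over this field in which $A=\chi\sh$, where $\chi$ has a pole. In this gauge the off-diagonal entries $b_\pm$ of $B$ satisfy $Db_\pm\pm2\chi b_\pm=0$, so they vanish. Thus the coefficients of $\chi$ are conserved densities, and the element $\Pi$ represented by $\sh$ satisfies
\[
\nabla\Pi=\nabla_t\Pi=0,\qquad(\Pi,\Pi)=8.
\]
The relation $\Ev_\vf A\equiv\vf C$ modulo the image of $\nabla$ is gauge covariant. Pairing it with $\Pi$, we get $8\,\delta\chi/\delta u=(C,\Pi)$. By Lemma~\ref{lem:Phi}, the series $F\cdot(\Phi^+,\Pi)$ is killed by $D_t-\ell(F)$, so its coefficients are symmetries.

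It remains to show that for every nonzero $a\in E$ the coefficients of $(a,\Pi)$ have unbounded order. Suppose that their order is bounded. Then the same holds for each series $(\nabla^ja,\Pi)=D^j(a,\Pi)$. By irreducibility, $a,\nabla a,\nabla^2a$ is a basis of $E$, so $\nabla_k\Pi=0$ for $k\gg0$. Since $\nabla\Pi=0$ and $\nabla_{k-1}=[\nabla_k,\nabla]$, this holds for all $k$. For negative $k$ it says that $[W,\Pi]=0$. Hence $\Pi=0$, a contradiction.
\end{proof}

\section{B\"acklund transformations}\label{sec:BT}

\subsection{Invariance of the spectral curve}
\begin{theorem}\label{thm:BT}
Let two equations $\CE_1$ and $\CE_2$ of the form~\eqref{eq:ev} be connected by a B\"acklund transformation, and let $\CE_1$ have a primitive ZCR with spectral curve $X_1$.
\begin{enumerate}
\item The equation $\CE_2$ is not linear.
\item If $\CE_2$ has a nondegenerate ZCR with parameter on $X_2$, then there is a nonconstant morphism $X_2\to X_1$. If this ZCR is primitive, then $X_2\cong X_1$.
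\end{enumerate}
\end{theorem}

\begin{corollary}[main result]\label{cor:main}
Let $R$ have five distinct eigenvalues. Then $\CE_R$ is an integrable third-order equation that is not connected by a B\"acklund transformation with any linear equation~\eqref{eq:ev}, with the KdV equation, or with any equation~\eqref{eq:KN}. Two equations $\CE_R$ can be connected with each other only if their curves $X_R$ are isomorphic.
\end{corollary}
\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
Integrability is Theorem~\ref{thm:sym}. In Subsection~\ref{subs:ex} we check that the KdV equation and~\eqref{eq:KN} have nondegenerate ZCRs with parameters on curves of genus at most one. Such curves admit no nonconstant morphism to a curve of genus two. It remains to apply Theorems~\ref{thm:zcr} and~\ref{thm:BT}.
\end{proof}

For the proof of Theorem~\ref{thm:BT} we must compare the constructions of Subsection~\ref{subs:lin} for two coverings.

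\begin{lemma}\label{lem:change}
Let $\tilde\CE$ cover two equations of the form~\eqref{eq:ev}, and mark with hats the objects defined by the second covering. Then $\hat D=gD$ for some nonzero $g\in K$. For every ZCR over $K$ one has $C=T\hat C$ with $0\ne T\in K[D]$.
\end{lemma}
\begin{proof}
Write $\hat D=gD+g_1D_t$. The Cartan forms $\hat\omega_j$ corresponding to the coordinates $\hat u_j$ are linearly independent. They span a subspace of finite codimension in the space of all Cartan forms on $\tilde\CE$, and $\hat\omega_{j+1}$ is the Lie derivative of $\hat\omega_j$ along $\hat D$.

Define the order of a Cartan form as the largest $k$ such that it contains $du_k$. If $g_1\ne0$, the Lie derivative along $\hat D$ raises every sufficiently large order by exactly $n\ge2$. The span of the $\hat\omega_j$ would then have infinite codimension. So $g_1=0$ and $g=1/D\hat x$. In particular, both coverings give the same rings $K[D]$ and $\Psi$, and $\widehat{\res}=g\res$.

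Put $\Delta(a)=\ell(a)-(\hat\nabla a)\,\ell(\hat x)$. From $\ell(g)=-g^2D\circ\ell(\hat x)$ one gets $\Delta(\hat\nabla a)=\hat D\circ\Delta(a)$. So $\Delta$ is a derivation series for the second covering. By Lemma~\ref{lem:lin},
\[
\ell(a)=\hat\ell(a)\circ M+(\hat\nabla a)\,\ell(\hat x),\qquad M=\Delta(\hat u).
\]
Here $M\ne0$, since otherwise substituting $a=x$ would give $\ell(\hat x)=0$, and then $\ell(u)=0$.

Multiply this identity by $Q_0$ on the right and take residues. The last term disappears, because $\nabla_{Q_0}$ kills functions. We get $g\nabla_{Q_0}=\hat\nabla_{MQ_0}$. Hence $MQ_0=\hat Q_0T_1$ with $0\ne T_1\in K[D]$. Then $gC=T_1^\dagger\hat C$, where the adjoint is taken with respect to $\hat x$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:BT}}]
Let $K$ be the field of the common covering. We use the objects $\ell$, $Q_0$, $H$ defined by $\CE_2$. Let $E_1$ be the pullback of the primitive ZCR, and let $C_1$ be its characteristic element. By Lemma~\ref{lem:change} and the last sentence of Subsection~\ref{subs:lin}, $C_1$ is obtained from the characteristic element on $\CE_1$ by a nonzero operator in $K[D]$.

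Extend the degree at $p_0$ to $E_1$. By Proposition~\ref{prop:pole}, for every large $d$ there is an element $a_d\in K[D]\,C_1$ of degree $d$ with $\lt a_d\in\n$. The explicit form of $\n$ shows that $[a_d,a_{d+1}]\ne0$ and that $(a_d,a_d)$ has a pole of order exactly $d$ at $p_0$. This function has no other poles. So the functions $(a_d,a_d)$ generate the field $K(X_1)$ over $K$.

Next we define a second Lie algebra $E_2$ with an element $C_2$ that is not torsion. In case~(2) it is the pullback of the given ZCR. For~(1), suppose that $\CE_2$ is linear, and let $E_2=K[D]\,\gamma$ be a free module with zero bracket. Set
\[
\nabla_t\gamma=-\ell(F)^\dagger\gamma,\qquad
\ell\Bigl(\sum_jf_j\nabla^j\gamma\Bigr)=\sum_j(\nabla^j\gamma)\,\ell(f_j),\qquad
C_2=Q_0^\dagger\gamma,
\]
and extend $\nabla_t$ so that it commutes with $\nabla$. The coefficients of $\ell(F)$ depend on $x$ and $t$ only, so~\eqref{eq:ell} holds. Identities~\eqref{eq:C} follow from the definitions of $Q_0$ and $H$.

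Apply Lemma~\ref{lem:rank} to $E_1\oplus E_2$ and $C=(C_1,C_2)$. We obtain a Lie algebra $\fM\subset E_1\oplus E_2$ whose projection to $E_1$ contains all the $a_d$. We claim that the projection $\fM\to E_2$ is injective.

Its kernel is an ideal, which we regard as a subset of $E_1$. If $b$ lies in the kernel, then $Tb=T_1C_1$ and $T_1C_2=0$ for some operators $T\ne0$ and $T_1$. Hence $T_1=0$, and $b$ is torsion. If $b\ne0$, then~\eqref{eq:grow} shows that $\lt b$ is a multiple of some $z^iA_0$. But then the element $[b,a_d]$ of the kernel has a nonzero leading term in $\n$, so it is not torsion. This contradiction proves the claim.

If $\CE_2$ is linear, it follows that $\fM$ is abelian. This contradicts $[a_d,a_{d+1}]\ne0$ and proves~(1).

In case~(2), let $\CB\subset K(X_1)\times K(X_2)$ be the $K$-algebra generated by the componentwise Killing products of elements of $\fM$. Let $\CB_1$ and $\CB_2$ be its projections. By~\eqref{eq:trace}, $\CB$ preserves $[\fM,\fM]$. An element of $\CB$ with zero second component maps $[\fM,\fM]$ into the kernel of $\fM\to E_2$, which is zero. So its first component kills $[a_d,a_{d+1}]$ and vanishes as well. Thus $\CB\cong\CB_2$, and we obtain a surjection $\CB_2\to\CB_1$.

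The domain $\CB_2$ has transcendence degree at most one over $K$, while the field of fractions of $\CB_1$ is $K(X_1)$. Hence the surjection is an isomorphism, and $K(X_1)$ embeds into $K(X_2)$ over $K$. If the second ZCR is primitive, then $\CB_2$ generates $K(X_2)$, by the argument used for $\CB_1$, and the embedding is onto.

The corresponding morphism of curves is defined over a finitely generated $\BC$-algebra. Specializing at a general complex point gives a morphism $X_2\to X_1$ of the same degree.
\end{proof}

\subsection{The KdV and Krichever--Novikov equations}\label{subs:ex}
The representations below are well known, and we need only check that they are nondegenerate.

For the KdV equation, $X=\mathbb P^1$ and $A=\se+(\la-u)\sff$. So $C=-\sff$, and~\eqref{eq:grow} at $\la=\infty$ shows that $C$ is not torsion.

We write the representation of~\eqref{eq:KN} in a form valid for every $Q$. In $\BC^3$ with the standard scalar product, put
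\[
s=\bigl(\tfrac12(1-u^2),\ \tfrac i2(1+u^2),\ u\bigr),\qquad y=s/u_1,\qquad y_j=D^jy.
\]
Choose a symmetric $3\times3$ matrix $R$ with $s\cdot Rs=Q(u)$. Let $r=Q/u_1^2$, and let $S=u_3/u_1-\frac32u_2^2/u_1^2$ be the Schwarzian derivative. Rescale the cross product so that $y\times y_1=y$. Then
\[
y\times y_2=y_1,\qquad y_3=-2Sy_1-D(S)y,\qquad y\times Ry=\tfrac12D(r)y-ry_1.
\]

Let $X$ be the smooth model of $\mu^2=\det(R-\la)$, which has genus at most one. Put $M=\mu(R-\la)^{-1}$. The bracket $[a,b]=M(a\times b)$ makes $K(X)^3$ a simple Lie algebra, and $[y,My]=-y\times Ry$. For
\[
A=y,\qquad B=-2y_2+2My-(3S+\tfrac12r)y,\qquad f=S+\tfrac32r,
\]
these formulas give $DB+[A,B]=fy_1-D(f)y$. This equals $D_tA$, because~\eqref{eq:KN} reads $u_t=fu_1$.

The characteristic element is $C=2y_1/u_1$. At infinity $M=\zeta+O(\zeta^{-1})$, where $\zeta=-\mu/\la$ has a simple pole. Assign to $\zeta,y,y_1,y_2$ the degrees $2,-1,0,1$. Then $\nabla$ has degree one, and its leading part acts by
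\[
y_1\mapsto y_2+\zeta y\mapsto2\zeta y_1.
\]
So $\nabla^jy_1$ has degree $j$ for all $j\ge0$, and $C$ is not torsion.

\begin{thebibliography}{99}

\bibitem{BO}
M.~Babela and A.~Odesskii,
A family of integrable evolution equations of third order,
\url{arXiv:1608.03262}.

\bibitem{BF}
D.~Ben-Zvi and E.~Frenkel,
Spectral curves, opers and integrable systems,
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{94} (2001) 87--159.

\bibitem{DS}
V.G.~Drinfeld and V.V.~Sokolov,
Lie algebras and equations of Korteweg--de Vries type,
\emph{J. Soviet Math.} \textbf{30} (1985) 1975--2036.

\bibitem{GS}
I.Z.~Golubchik and V.V.~Sokolov,
Multicomponent generalization of the hierarchy of the Landau--Lifshitz equation,
\emph{Theoret. and Math. Phys.} \textbf{124} (2000) 909--917.

\bibitem{HH}
R.~Hern\'andez Heredero,
Integrable quasilinear equations,
\emph{Theoret. and Math. Phys.} \textbf{133} (2002) 1516--1528.

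\bibitem{HS}
R.~Hern\'andez Heredero and V.V.~Sokolov,
The symmetry approach to integrability: recent advances,
\url{arXiv:1904.01953}.

\bibitem{HSS}
R.~Hern\'andez Heredero, V.V.~Sokolov, and S.I.~Svinolupov,
Classification of third order integrable evolution equations,
\emph{Physica D} \textbf{87} (1995) 32--36.

\bibitem{Ig}
S.~Igonin,
Coverings and fundamental algebras for partial differential equations,
\emph{J. Geom. Phys.} \textbf{56} (2006) 939--998.

\bibitem{IKK}
S.~Igonin, P.H.M.~Kersten, and I.~Krasil'shchik,
On symmetries and cohomological invariants of equations possessing flat representations,
\emph{Differential Geom. Appl.} \textbf{19} (2003) 319--342.

\bibitem{IM}
S.~Igonin and G.~Manno,
On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of $(1+1)$-dimensional scalar evolution PDEs,
\url{arXiv:1804.04652}.

\bibitem{KV}
I.S.~Krasil'shchik and A.M.~Vinogradov,
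Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations,
\emph{Acta Appl. Math.} \textbf{15} (1989) 161--209.

\bibitem{Kr}
I.M.~Krichever,
Vector bundles and Lax equations on algebraic curves,
\emph{Comm. Math. Phys.} \textbf{229} (2002) 229--269.

\bibitem{KN}
I.M.~Krichever and S.P.~Novikov,
Holomorphic bundles over algebraic curves and nonlinear equations,
\emph{Russian Math. Surveys} \textbf{35} (1980) no.~6, 53--79.

\bibitem{Mar}
M.~Marvan,
On zero-curvature representations of partial differential equations,
Proc. Conf. on Diff. Geom. and Its Appl., Opava, 1992, pp.~103--122.

\bibitem{MS}
A.G.~Meshkov and V.V.~Sokolov,
Integrable evolution equations with constant separant,
\url{arXiv:1302.6010}.

\bibitem{MN}
E.~Musso and L.~Nicolodi,
Hamiltonian flows on null curves,
\emph{Nonlinearity} \textbf{23} (2010) 2117--2129.

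\bibitem{MP}
E.~Musso and \'A.~P\'ampano,
Integrable flows on null curves in the anti-de Sitter $3$-space,
\url{arXiv:2311.11137}.

\bibitem{New}
P.E.~Newstead,
Stable bundles of rank $2$ and odd degree over a curve of genus $2$,
\emph{Topology} \textbf{7} (1968) 205--215.

\bibitem{Sak}
S.Yu.~Sakovich,
On zero-curvature representations of evolution equations,
\emph{J. Phys. A} \textbf{28} (1995) 2861--2869.

\end{thebibliography}
\end{document}
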